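\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Concentration from arbitrary data]{Concentration from arbitrary initial data\\ in a diffusive aggregation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $u_t-\eps\Delta u+\nabla\cdot(u\nabla K\ast u)=0$ in $\R^N$ as $\eps\to0$, for data which are not assumed to be localized. If $N\ge2$, every radial solution of finite energy concentrates mass in a ball of radius $O(\eps)$ about the origin, for each attractive kernel with a conical tip. For the usual kernels, all the mass of every radial solution does so. If $N=1$, this fails even for $K={\rm e}^{-|x|}$. We also treat nonradial data, and we show that for weaker tips the Osgood integral decides whether concentration occurs in bounded time.
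\end{abstract}

\maketitle

\section{Introduction and motivations}

In the equation
$$
u_t-\eps\Delta u+\nabla\cdot(u\nabla K\ast u)=0,\qquad x\in\R^N,\ t>0,
$$
the attraction generated by the kernel $K$ competes with a weak diffusion. For kernels such as $-|x|$ and ${\rm e}^{-|x|}$, solutions with $\eps>0$ are global, whereas compactly supported solutions with $\eps=0$ collapse in finite time \cite{BCL,CDFLS}. Biler, Boritchev, Karch and Lauren\c cot \cite{BBKL} found the trace of this collapse for small $\eps$. They proved that, on average over a fixed time interval, a radial solution keeps a fixed amount of mass within distance $O(\eps)$ of the origin. Sharp Sobolev estimates followed in \cite{BBKL2}. Recently Karch, Krawczyk and Lanar \cite{KKL} extended the theorem to tips of the form $|x|^\gamma$, $0<\gamma<2$, where the scale is $\eps^{1/\gamma}$.

The theorems in \cite{BBKL,KKL} concern radial data which are already sufficiently concentrated. For $K={\rm e}^{-|x|}$, the hypothesis of \cite{BBKL} forces seven eighths of the initial mass into the unit ball. We ask whether such a hypothesis is needed. For bounded attractive kernels it is superfluous when $N\ge2$. When $N=1$ it cannot be dropped: a tail of arbitrarily small mass may pull two clusters apart forever, although all forces are attractive. We also bound from below the mass which concentrates, with an optimal constant, and we find the exact threshold for the singularity of the kernel.

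The use of convex weights and truncated moments comes from \cite{BKL,BBKL}. The role of the Osgood condition for $\eps=0$ was discovered in \cite{BCL}, see also \cite{BLR,CDFLS}. The test field in Lemma \ref{mor} is modelled on interaction Morawetz estimates \cite{CKSTT}, and symmetrization over three points was used for the Keller--Segel equation in \cite{FT}. The difference between $N=1$ and $N\ge2$ appears most clearly in Lemma \ref{gauss}, which yields the monotonicity of logarithmic moments.

\section{Main results}

We deal with the problem
\begin{equation}\label{CP}
u_t-\eps\Delta u+\nabla\cdot(u\nabla K\ast u)=0,\qquad u(\cdot,0)=u_0,
\end{equation}
where $u_0$ does not depend on $\eps$ and
\begin{equation}\label{data}
0\le u_0\in L^1(\R^N)\cap L^\infty(\R^N),\qquad M=\int u_0\dd x>0 .
\end{equation}
The kernel is always attractive and Lipschitz continuous:
\begin{equation}\label{K}
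K(x)=k(|x|),\quad k\in C^1(0,\infty),\quad f\equiv-k'\ \text{ is positive and bounded}.
\end{equation}
Problem \eqref{CP} then has a unique global solution. It is nonnegative, regular for $t>0$, has mass $M$, and is radial if $u_0$ is, see \cite{KS,BBKL}. The kernels considered in \cite{BBKL} are those which also satisfy
\begin{equation}\label{tip}
\liminf_{r\to0}f(r)>0,
\end{equation}
with the further condition $k''\in L^1$ if $N=1$, which we do not need. The main theorem of \cite{BBKL} states that
\begin{equation}\label{old}
\int_0^{T_*}\!\!\int_{B_{\lambda\eps}}u\dd x\dd t\ge C_*>0\qquad\text{for all small }\eps,
\end{equation}
provided that $u_0$ is radial and, for some $\Lambda>0$ and $\kappa_\Lambda=\inf_{(0,\Lambda)}f$,
\begin{equation}\label{small}
\int\min\{|x|,\Lambda\}u_0\dd x<\frac{\kappa_\Lambda M\Lambda}{4(\kappa_\Lambda+2\|f\|_\infty)} .
\end{equation}

We measure concentration by
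$$
Q(\rho,t)=\sup_{a\in\R^N}\int_{|x-a|\le\rho}u(x,t)\dd x .
$$
Put $W=K(0)-K\ge0$ and $H=\sup W\in(0,\infty]$, and define the energy
$$
E_0=\iint W(x-y)u_0(x)u_0(y)\dd x\dd y .
$$
We define a mass $m_*\in(0,M]$ in each of the following cases.
\begin{itemize}
\item[(A)] $E_0<\infty$, and $m_*=M-E_0/(MH)$.
\item[(B)] $\int|x|u_0\dd x<\infty$ or $\inf f>0$, and $m_*=M$.
\item[(C)] $N\ge2$, $u_0$ is radial, there is a positive measure $\nu$ such that
\begin{equation}\label{mix}
\frac{f(r)}r=\int_{(0,\infty)}{\rm e}^{-\sigma r^2/2}\dd\nu(\sigma)\qquad\text{for } r>0,
\end{equation}
and $m_*=M$.
\end{itemize}
If $K$ is bounded, \emph{every} datum \eqref{data} falls under (A). By Bernstein's theorem, \eqref{mix} holds whenever $f$ is completely monotone, because $f(\sqrt s)/\sqrt s$ is then completely monotone. This includes $K={\rm e}^{-|x|}$, $K=-|x|$, and $f=(1+r)^{-\beta}$ for all $\beta>0$.

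\begin{thm}[Concentration from arbitrary data]\label{main}
Assume \eqref{data}--\eqref{tip} and one of {\rm(A), (B), (C)}. For each $m\in(0,m_*)$ there are $\lambda,T_0>0$ such that, for every $T\ge T_0$ and all $\eps<\eps_*(T)$,
\begin{equation}\label{conc}
\frac1T\int_0^TQ(\lambda\eps,t)\dd t\ge m .
\end{equation}
If $u_0$ is radial, and either $N\ge2$ or $m_*=M$, these numbers can be chosen so that
\begin{equation}\label{conc0}
\frac1T\int_0^T\!\!\int_{B_{\lambda\eps}}u(x,t)\dd x\dd t\ge m .
\end{equation}
\end{thm}

In particular, for the two model kernels of \cite{BBKL} we obtain the following.

\begin{cor}\label{cor}
Let $N\ge2$, let $K={\rm e}^{-|x|}$ or $K=-|x|$, and let $u_0$ be any radial datum \eqref{data}. Then \eqref{conc0} holds for each $m<M$. With the same notation, for $p\in[1,\infty)$,
$$
\frac1T\int_0^T\|u(t)\|_{L^p(B_{\lambda\eps})}\dd t\ge m\,|B_\lambda|^{-\frac{p-1}p}\eps^{-\frac{N(p-1)}p}.
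$$
\end{cor}

\begin{thm}[Failure on the line]\label{fail}
Let $N=1$, $K={\rm e}^{-|x|}$ and $\delta>0$. There is an even datum \eqref{data} with $M=2$ and $\int|x|^pu_0\dd x<\infty$ for all $p\in(0,1)$, such that
\begin{equation}\label{gap}
\lim_{\eps\to0}\ \sup_{t\le T}\int_{|x|\le\frac12\log(2+t)}u(x,t)\dd x=0\qquad\text{for every }T>0 .
\end{equation}
Moreover, the number $m_*$ in {\rm(A)} exceeds $1-\delta$.
\end{thm}

\begin{rem}
Thus \eqref{old} is false for $N=1$ without \eqref{small}. By evenness, \eqref{gap} gives $Q(\lambda\eps,t)\le1+o(1)$. Hence $m_*$ in (A) cannot be multiplied by any constant larger than $1$. Also, the first moment in (B) cannot be replaced by lower moments, and (C) does not extend to $N=1$.
\end{rem}

Next we drop \eqref{tip}, and assume instead that $f\in C^1(0,\infty)$ and, for some $A>0$,
\begin{equation}\label{reg}
-A\le f'(r)\le\frac{f(r)}r\quad\text{for } r>0,\qquad\lim_{r\to0}\frac{f(r)}r=\infty .
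\end{equation}
The function $rf(r)$ increases near $0$. For small $\eps$ we can therefore define a length $r_\eps\to0$ and a time $\tau_\eps$ by
$$
r_\eps f(r_\eps)=\eps,\qquad\tau_\eps=\int_{r_\eps}^1\frac{{\rm d}r}{f(r)} .
$$

\begin{thm}[Scale and time of concentration]\label{osg}
Assume \eqref{data}, \eqref{K} and \eqref{reg}.

{\rm(i)} In each of the cases {\rm(A), (B), (C)}, for every $m\in(0,m_*)$ there are $\lambda,c,C>0$ such that, for small $\eps$,
$$
Q(\lambda r_\eps,t)\ge m\qquad\text{for all }t\in[C\tau_\eps,{\rm e}^{c/\eps}].
$$
If $u_0$ is radial, and $N\ge2$ or $m_*=M$, the ball can be centred at the origin.

{\rm(ii)} For small $\eps$, all $t\ge0$ and all $\rho\in(0,1/4)$,
$$
Q(\rho,t)^2\le C\min\bigg\{\Big(\frac\rho{r_\eps}\Big)^N,\ (1+t)\Big(\int_{2\rho+r_\eps}^1\frac{{\rm d}r}{f(r)}\Big)^{-1}\bigg\}.
$$
\end{thm}

\begin{rem}
By (ii), the scale $r_\eps$ is optimal, and so is the order of $\tau_\eps$ when $\tau_\eps\to\infty$. For data as in (i), a fixed mass gathers in balls of vanishing radius within a bounded time \emph{if and only if}
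$$
\int_0^1\frac{{\rm d}r}{f(r)}<\infty .
$$
For instance, if $f(r)=r|\log r|^\beta$ near $0$ with $\beta>0$, this happens exactly when $\beta>1$. Such kernels lie between the power tips and the $C^2$ kernels in the classification of \cite{KKL}. The two model kernels satisfy \eqref{reg}, with $r_\eps\sim\eps$ and bounded $\tau_\eps$. Hence Corollary \ref{cor} also holds without averaging in time, for $C\le t\le{\rm e}^{c/\eps}$.
\end{rem}

\begin{rem}
We do not treat data of infinite energy outside (B) and (C), for which \cite{BBKL} gives \eqref{old} under \eqref{small}. Nor do we treat the unbounded forces allowed in \cite{KKL}. We do not know whether \eqref{mix} is needed in (C).
\end{rem}

\subsection*{Notation}
The ball of radius $r$ about $0$ is $B_r$. Positive constants $c,C$ do not depend on $\eps$, $t$, $T$. In multiple integrals, $d=|x-y|$, $e=(x-y)/d$, and $ww$ abbreviates $w(x)w(y)\dd x\dd y$. We set
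$$
P_w(\ell,R)=\iint_{\ell<d\le R}ww,\qquad
\av F=\limsup_{T\to\infty}\ \limsup_{\eps\to0}\frac1T\int_0^TF(t)\dd t .
$$
Since $\iint_{d\le\ell}uu\le MQ(\ell,t)$, we have for $\ell<R\le\infty$
\begin{equation}\label{split}
M\big(M-Q(\ell,t)\big)\le P_u(\ell,R)+P_u(R,\infty).
\end{equation}
Let $b=\nabla K\ast u$, so that $|b|\le M\|f\|_\infty$. The \emph{part of $u$ issued from a ball $B$ at time $t_0$} is the solution of the linear problem
$$
w_t=\eps\Delta w-\nabla\cdot(wb),\qquad w(t_0)=u(t_0)\mathbf 1_B .
$$
It has constant mass and satisfies $0\le w\le u$. As $b$ is bounded, $w$ has Gaussian tails, which justifies the integrations by parts below.

\section{Concentration of solutions}

The estimates of this section use an inequality for triangles.

\begin{lem}\label{tri}
Let $g>0$ be continuous and nondecreasing on $(0,\infty)$, with $g(r)/r$ nonincreasing. Put $G(x)=\int_0^{|x|}g$ and, for distinct $x,y,z$,
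$$
\Gamma_g(x,y,z)=e\cdot\big(\nabla G(x-z)-\nabla G(y-z)\big).
$$
Then $\Gamma_g\ge0$. If $[x,y]$ is a longest side of the triangle $xyz$, then $\Gamma_g\ge g(d)$.
\end{lem}

\begin{proof}
The first claim holds because $G$ is convex. In the second case, the numbers $\alpha=e\cdot(x-z)$ and $\beta=e\cdot(z-y)$ are at most $d$ and have sum $d$, so they are nonnegative. Hence
$$
\Gamma_g=\frac{g(|x-z|)}{|x-z|}\alpha+\frac{g(|y-z|)}{|y-z|}\beta\ge\frac{g(d)}d(\alpha+\beta)=g(d).\qedhere
$$
\end{proof}

For a density $v$, define the flux and the dissipation
$$
j=-\eps\nabla v+v\,\nabla K\ast v,\qquad D(v)=\int\frac{|j|^2}v\dd x .
$$
A small dissipation leaves few pairs of particles at intermediate distances.

\begin{lem}\label{mor}
Let $v\ge0$ have mass at most $M$. Let $0<\ell<R\le\infty$ and $f\ge\kappa>0$ on $[\ell,4R)$. Then
$$
P_v(\ell,R)\le C(N,M)\,\kappa^{-1/3}\big(\sqrt{D(v)}+\eps/\ell\big)^{1/3}.
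$$
\end{lem}

\begin{proof}
Let $B$ be a ball of radius $2R$, with $B=\R^N$ if $R=\infty$. Put $\mu_B=\int_Bv$ and $p_B=\iint_{B\times B,\ d>\ell}vv$. We take $g(r)=r/\sqrt{\ell^2+r^2}$ in Lemma \ref{tri} and set $\xi=\nabla G\ast(v\mathbf 1_B)$. Then $|\xi|\le M$ and $\nabla\cdot\xi\le NM/\ell$. Integration by parts and symmetrization give
$$
\frac12\iint f(d)\int_B\Gamma_g(x,y,z)v(z)\dd z\ vv=\eps\int v\,\nabla\cdot\xi-\int j\cdot\xi\le C\big(\eps/\ell+\sqrt{D(v)}\big).
$$
The integrand on the left is nonnegative. We keep only those triples in $B^3$ for which $[x,y]$ is a longest side and $d>\ell$. For them, $f(d)\Gamma_g\ge\kappa/\sqrt2$. By symmetry, they carry at least one third of the mass of all triples in $B^3$ of diameter larger than $\ell$, hence at least $\mu_Bp_B/3$. Thus
$$
\mu_Bp_B\le C\kappa^{-1}\big(\sqrt{D(v)}+\eps/\ell\big).
$$
Since $p_B\le\mu_B^2$, we have $p_B\le\mu_B(\mu_Bp_B)^{1/3}$. This settles the case $R=\infty$. Otherwise, we cover $\R^N$ by balls of radius $R$ whose doubles $B$ have overlap at most $C(N)$. Then $P_v(\ell,R)\le\sum p_B$ and $\sum\mu_B\le C(N)M$, which proves the claim.
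\end{proof}

The free energy of $u$ need not be finite, so we apply the entropy method to a part of $u$.

\begin{lem}\label{ent}
Assume \eqref{data} and \eqref{K}. Let $\ell=\ell(\eps)<R\le\infty$. Suppose that, for small $\eps$, we have $\eps/\ell\le\theta$ and $f\ge\kappa>0$ on $[\ell,4R)$. Then
\begin{equation}\label{mid}
\av{P_u(\ell,R)}\le C(N,M)(\theta/\kappa)^{1/3}.
\end{equation}
Moreover, for each finite $R>0$,
\begin{equation}\label{far}
\av{P_u(R,\infty)}\le\frac{E_0}{K(0)-k(R)} .
\end{equation}
\end{lem}

\begin{proof}
Let $v$ be the part of $u$ issued from $B_L$ at time $0$. Denote its mass by $M-\eta$, and its initial energy by $E_L$. Then $E_L<\infty$, $E_L\le E_0$, and $\eta\to0$ as $L\to\infty$. We have
$$
v_t+\nabla\cdot(j+v\beta)=0,\qquad\beta=\nabla K\ast(u-v),\qquad|\beta|\le\|f\|_\infty\eta .
$$
Since $\nabla(\eps\log v+W\ast v)=-j/v$, it follows that
$$
\frac{\rm d}{{\rm d}t}\Big(2\eps\int v\log v+\iint W(x-y)\,vv\Big)=-2D(v)-2\int j\cdot\beta\le-D(v)+C\eta^2,
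$$
with $C$ independent of $L$. The initial entropy is bounded above because $u_0\in L^\infty$. Also $v\log v\ge-|x|v-{\rm e}^{-|x|}$, and $\int|x|v\le C(L,T)$ for $t\le T$ and $\eps\le1$. Therefore
\begin{equation}\label{EI}
\iint W(x-y)\,v(t)v(t)+\int_0^tD(v)\dd s\le E_L+C\eta^2T+\eps\,C(L,T),\qquad t\le T.
\end{equation}
Note that $P_u\le P_v+2M\eta$. By \eqref{EI}, $\av{D(v)}\le C\eta^2$. Lemma \ref{mor} and Jensen's inequality now give \eqref{mid} in the limit $L\to\infty$. For fixed $T$, inequality \eqref{EI} also gives
$$
\limsup_{\eps\to0}\ \sup_{t\le T}P_u(R,\infty)\le\frac{E_0+C\eta^2T}{K(0)-k(R)}+2M\eta .
$$
Here we let $L\to\infty$ before $T\to\infty$, and obtain \eqref{far}.
\end{proof}

Under \eqref{reg}, we write $g(r)=f(r)+Ar$. Then $0\le g'\le g/r$, so Lemma \ref{tri} applies to $g$. Moreover, $f\le g\le Cf$ on $(0,1]$. We now show that the mass in a small ball contracts, wherever the rest of the mass may be.

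\begin{lem}\label{half}
Assume \eqref{reg}, let $m>0$, and put $\vartheta(\rho)=128\rho/(mg(\rho))$. There are $\rho_0\in(0,1)$ and $c,C>0$ with the following property. If $\rho\le\rho_0$, $Q(\rho,t_0)\ge m$ and $\vartheta(\rho)\le s\le2\vartheta(\rho)$, then
$$
Q(\rho/2,t_0+s)\ge Q(\rho,t_0)-C{\rm e}^{-c\rho g(\rho)/\eps}.
$$
\end{lem}

\begin{proof}
By \eqref{reg}, we can choose $\rho_0$ so that $2AM\vartheta(\rho)\le1/4$ for $\rho\le\rho_0$. We may assume that $\rho g(\rho)/\eps$ is large, since otherwise it suffices to enlarge $C$. Let $w$ be the part of $u$ issued at time $t_0$ from a ball of radius $\rho$ and mass $m'=Q(\rho,t_0)$. Define
$$
Z(t)=\iint\cosh(\gamma d)\,ww,\qquad\gamma=\gamma_0{\rm e}^{-AM(t-t_0)},\qquad\gamma_0=\frac{mg(\rho)}{96N\eps}.
$$
On $[t_0,t_0+s]$ we have $3\gamma_0/4\le\gamma\le\gamma_0$. Since $\Gamma_g\ge0$ and $u\ge w$,
$$
e\cdot\big(b(x)-b(y)\big)=AMd-\int\Gamma_g(x,y,z)u(z)\dd z\le AMd-\int\Gamma_g(x,y,z)w(z)\dd z .
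$$
In $Z'$, the contribution of $AMd$ cancels that of $\gamma'$. The function $h(r)=\gamma\sinh(\gamma r)g(r)$ is increasing. By Lemma \ref{tri} and symmetry,
$$
\iiint\gamma\sinh(\gamma d)\,\Gamma_g\,www\ge\frac13\iiint h\big({\rm diam}\{x,y,z\}\big)\,www\ge\frac m3\iint h(d)\,ww .
$$
As $\Delta\cosh(\gamma|x|)\le N\gamma^2\cosh(\gamma|x|)$, we get
$$
Z'\le\iint\Big(a\cosh(\gamma d)-\frac m3h(d)\Big)ww,\qquad a=\frac{m\gamma g(\rho)}{48}\ge2N\eps\gamma^2 .
$$
For $d\ge\rho/4$ we have $g(d)\ge g(\rho)/4$ and $\sinh(\gamma d)\ge\frac12\cosh(\gamma d)$, so that $\frac m3h(d)\ge2a\cosh(\gamma d)$. Consequently,
$$
Z'\le-a\big(Z-2M^2{\rm e}^{\gamma_0\rho/4}\big).
$$
Now $Z(t_0)\le M^2{\rm e}^{2\gamma_0\rho}$ and $\int_{t_0}^{t_0+s}a\dd t\ge2\gamma_0\rho$. Hence $Z(t_0+s)\le3M^2{\rm e}^{\gamma_0\rho/4}$. At the time $t_0+s$,
$$
m'\big(m'-Q(\rho/2,t_0+s)\big)\le P_w(\rho/2,\infty)\le2Z{\rm e}^{-\gamma\rho/2}\le6M^2{\rm e}^{-\gamma_0\rho/8}.\qedhere
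$$
\end{proof}

\section{Logarithmic moments of radial solutions}

Attraction decreases the integral of a convex weight, but such weights grow at least linearly. For radial densities and $N\ge2$, convexity in $\log|x|$ turns out to be enough.

\begin{lem}\label{gauss}
Let $N\ge2$, and let $u\ge0$ be radial and integrable. Let $\psi$ be bounded and nondecreasing, with $0\le\psi(r)\le r$, and put $\xi(x)=\psi(|x|)x/|x|^2$. Then
$$
\iint{\rm e}^{-\sigma d^2/2}(x-y)\cdot\big(\xi(x)-\xi(y)\big)\,uu\ge0\qquad\text{for every }\sigma>0 .
$$
\end{lem}

\begin{proof}
We may assume that $u\not\equiv0$ and, by scaling, that $\sigma=1$. The mean of ${\rm e}^{x\cdot y}$ over the directions of $y$ is
$$
\sum_{i\ge0}c_i|x|^{2i}|y|^{2i},\qquad c_0=1,\quad c_i=\frac{c_{i-1}}{2i(2i+N-2)},
$$
as one sees by applying $\Delta_x$. The mean of $(x\cdot y){\rm e}^{x\cdot y}$ is therefore $\sum2ic_i|x|^{2i}|y|^{2i}$. Put
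$$
p_i=\int|x|^{2i}{\rm e}^{-|x|^2/2}u\dd x,\qquad\theta_i=\frac1{p_i}\int\psi(|x|)|x|^{2i}{\rm e}^{-|x|^2/2}u\dd x .
$$
Both $\psi$ and $r^2$ are nondecreasing, so Chebyshev's correlation inequality gives $0\le\theta_{i-1}\le\theta_i$. Also $\sum c_ip_i^2=\iint{\rm e}^{-d^2/2}uu<\infty$. By symmetry, one half of the integral in question equals
\begin{equation}\label{series}
\iint{\rm e}^{-d^2/2}\psi(|x|)\Big(1-\frac{x\cdot y}{|x|^2}\Big)uu=\sum_{i\ge0}\theta_ic_ip_i^2-\sum_{i\ge1}2ic_i\,\theta_{i-1}p_{i-1}p_i .
\end{equation}
The assumption $N\ge2$ is equivalent to $2ic_i\le\sqrt{c_{i-1}c_i}$. Hence
$$
2ic_i\,\theta_{i-1}p_{i-1}p_i\le\tfrac12\big(\theta_{i-1}c_{i-1}p_{i-1}^2+\theta_ic_ip_i^2\big),
$$
and \eqref{series} is nonnegative.
\end{proof}

\begin{lem}\label{tight}
In case {\rm(C)} we have $\av{\int_{|x|>1}u\dd x}=0$.
\end{lem}

\begin{proof}
Fix $\theta\in(0,1/4]$. Let $T$ be large, $\eps\le1/T$ and $Y=T^\theta$. The symbol $o(\cdot)$ refers to $T\to\infty$ and is uniform in $\eps$. Define
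$$
\varphi(r)=\int_0^r\min\{s,1,Y/s\}\dd s,\qquad\xi=\nabla\varphi(|x|),\qquad\varphi_T(x)=\varphi(\min\{|x|,T\}).
$$
Lemma \ref{gauss} with $\psi(r)=\min\{r^2,r,Y\}$ and assumption \eqref{mix} show that
$$
\mathcal B(t)\equiv\iint f(d)\,e\cdot\big(\xi(x)-\xi(y)\big)\,uu\ge0 .
$$
We have $\Delta\varphi_T\le N$ in the sense of distributions, and $|\nabla\varphi_T-\xi|\le Y/T$. Hence
$$
\frac{\rm d}{{\rm d}t}\int\varphi_Tu+\frac12\mathcal B\le NM\eps+\frac{CY}T .
$$
Moreover, $\int\varphi_Tu_0\le MY+Y\log T\int_{|x|>Y}u_0=o(Y\log T)$. It follows that
\begin{equation}\label{log}
\sup_{t\le T}\int\varphi_Tu\dd x+\int_0^T\mathcal B\dd t=o(Y\log T).
\end{equation}
For $|x|\ge Y^2$ we have $\varphi_T\ge\theta Y\log T$. As $\theta$ can be arbitrarily small,
\begin{equation}\label{sub}
\sup_{t\le T}\int_{|x|\ge T^\alpha}u\dd x=o(1)\qquad\text{for every }\alpha>0 .
\end{equation}

Now let $\theta=1/4$ and $X=Y^{1/(N+2)}$. It remains to estimate $\mu(t)=\int_{1<|x|<X}u\dd x$. Choose a compact interval $I\subset(0,\infty)$ with $\nu(I)>0$, and put $\omega(r)=\int_I{\rm e}^{-\sigma r^2/2}\dd\nu(\sigma)$. By Lemma \ref{gauss} again,
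$$
\mathcal B\ge\iint\omega(d)\,(x-y)\cdot\big(\xi(x)-\xi(y)\big)\,uu .
$$
If $x$ or $y$ lies outside $B_Y$, then $|\xi(x)-\xi(y)|\le Cd/Y$. Since $d^2\omega(d)$ is bounded, these pairs contribute at least $-C/Y$. On $B_Y\times B_Y$ the integrand is nonnegative, because $\varphi(|x|)$ is convex in $B_Y$.

Let $\mu_i$ be the mass in the shell $i\le|x|<i+1$, for integers $1\le i\le X$. If $x,y$ lie in this shell and form an angle $\phi\in[1/(2i),1/i]$, then $d\le3$ and
$$
(x-y)\cdot\big(\xi(x)-\xi(y)\big)=(|x|+|y|)(1-\cos\phi)\ge c/i .
$$
By radial symmetry, such pairs have mass at least $c\,i^{1-N}\mu_i^2$. Therefore
$$
\mathcal B+\frac CY\ge c\sum_{1\le i\le X}i^{-N}\mu_i^2\ge cX^{-N-1}\mu^2 .
$$
By \eqref{log}, the mean of $\mu^2$ over $[0,T]$ is at most $C(Y^2T^{-1}\log T+X^{-1})=o(1)$. Together with \eqref{sub}, this proves the lemma.
\end{proof}

\section{Separating clusters on the line}

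In this section $N=1$ and $K={\rm e}^{-|x|}$, with the convention $K'(0)=0$. We construct solutions for $\eps=0$ backwards in time. The force is then repulsive, and a point mass may release material whenever we wish. Material released on its outer side drives it towards the origin.

Fix a large integer $J$ and a number $s_0\in(0,1]$. For $j\ge J$ put
$$
\mu_j={\rm e}^{-j/10},\qquad q_j=1-\sum_{i\ge j}\mu_i\in(0,1).
$$

\begin{lem}\label{rocket}
For each $n>J$ there are $S_n\ge(n-J)/2$ and a function $Y^n(q,t)$, defined for $0<|q|<1$ and $0\le t\le S_n$, odd and nondecreasing in $q$ and Lipschitz in $t$, such that
\begin{equation}\label{lag}
\partial_tY^n(q,t)=\int_{-1}^1K'\big(Y^n(q,t)-Y^n(p,t)\big)\dd p\qquad\text{for a.e. }t,
\end{equation}
and
\begin{equation}\label{away}
|Y^n(q,t)|\ge1+\tfrac12\log(2+t).
\end{equation}
On $(0,1)$, the function $y=Y^n(\cdot,0)$ satisfies
\begin{equation}\label{init}
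\begin{gathered}
y(q')-y(q)\ge\tfrac12(1-{\rm e}^{-4s_0})(q'-q)\quad\text{for }q<q',\\
\int_0^{q_{j+1}}y\dd q\le j+3\quad\text{for }j\ge J,\qquad|y-J|\le2s_0\quad\text{on }(0,q_J].
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
\emph{The reversed flow.} Given $a\in[0,1)$, let $\chi_a(q,p)=0$ if $q,p\le a$, and $\chi_a(q,p)={\rm sign}(q-p)$ otherwise. Consider, for $q\in(0,1)$,
\begin{equation}\label{rev}
\partial_sX(q)=\int_0^1\chi_a(q,p)\,{\rm e}^{-|X(q)-X(p)|}\dd p+\int_0^1{\rm e}^{-|X(q)+X(p)|}\dd p .
\end{equation}
This is a globally Lipschitz ordinary differential equation in the space of bounded Borel functions, and $|\partial_sX|\le2$. Suppose that $X$ is initially nondecreasing, and constant on the \emph{core} $(0,a]$.

Let $q<q'$ and $\zeta=X(q')-X(q)$. Since $\chi_a$ is nondecreasing in its first variable, $\partial_s\zeta\ge-2|\zeta|$. If $q'\le a$, then $|\partial_s\zeta|\le2|\zeta|$. So both properties of $X$ persist. If $q\ge a$, then
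$$
\partial_s\zeta\ge2(q'-q){\rm e}^{-\zeta}-2\zeta\ge2(q'-q)-4\zeta .
$$
Thus, after a time $s$,
\begin{equation}\label{spread}
X(q')-X(q)\ge\tfrac12(1-{\rm e}^{-4s})(q'-q)\qquad\text{for }a\le q<q' .
\end{equation}
In particular, $\chi_a(q,p)={\rm sign}(X(q)-X(p))$ for $s>0$. Hence the odd extension of $X$ solves \eqref{lag} with time reversed. Finally, $\chi_a$ is antisymmetric and $\chi_a(q,p)\le0$ for $q<p$. Therefore, for any $\bar q\in(0,1]$ and $l\ge0$,
\begin{equation}\label{cm}
\frac{\rm d}{{\rm d}s}\int_0^{\bar q}X\dd q\le{\rm e}^{-2l}\qquad\text{as long as }X\ge l .
\end{equation}

\emph{The stages.} We start from $X\equiv n+1$ and perform the stages $j=n,n-1,\dots,J$. At the beginning of stage $j$ we have $X=j+1$ on $(0,q_{j+1}]$. We solve \eqref{rev} with $a=q_j$ until the core first reaches the point $j$. This takes a time at least $1/2$. We claim that it takes less than ${\rm e}^j$.

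Suppose not. Then $X\ge j$ for $0\le s\le{\rm e}^j$, where $s$ is measured from the beginning of the stage. By \eqref{cm}, $\int_0^{q_{j+1}}X\le j+2$. So at least half of the labels in $I_j=(q_j,q_{j+1}]$ have positions in $[0,L]$, where $L=2(j+2)/\mu_j$. Divide $[0,L]$ into at most $2L$ intervals of length at most $1$, and let $\beta_i$ be the measure of the set of labels in $I_j$ whose positions lie in the $i$th interval. The function $F(s)=\int_0^1{\rm e}^{-X/L}\dd q$ satisfies
$$
F'\ge\frac1{2L}\int_0^1\!\!\int_0^1\big|{\rm e}^{-X(q)/L}-{\rm e}^{-X(p)/L}\big|\,{\rm e}^{-|X(q)-X(p)|}\dd p\dd q-{\rm e}^{-2j}.
$$
For $s\ge1$, we keep only the pairs from $I_j$ lying in a common interval. By \eqref{spread} and H\"older's inequality,
$$
F'\ge\frac c{L^2}\sum_i\beta_i^3-{\rm e}^{-2j}\ge\frac{c\mu_j^3}{L^4}-{\rm e}^{-2j}\ge\frac{c\,{\rm e}^{-7j/10}}{(j+2)^4}-{\rm e}^{-2j}\ge{\rm e}^{-4j/5},
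$$
provided that $J$ exceeds an absolute constant. This cannot hold on $[1,{\rm e}^j]$, because $0\le F\le1$. The claim follows.

\emph{Conclusion.} After stage $J$ we solve \eqref{rev} with $a=0$ for the time $s_0$. Let $S_n$ be the total duration, and let $Y^n(\cdot,t)$ be the odd extension of $X$ at the time $S_n-t$. Then \eqref{lag} holds. The first bound in \eqref{init} is \eqref{spread}, and the last one follows from $|\partial_sX|\le2$. For the second one, we apply \eqref{cm} from the beginning of stage $\min\{j,n\}$ and get
$$
\int_0^{q_{j+1}}y\dd q\le j+1+\sum_{i\ge J}{\rm e}^{-i}+s_0\le j+3 .
$$
We always have $|Y^n|\ge J-2$. If $j\ge J$ and $t\ge{\rm e}^j$, then $t>s_0+\sum_{J\le i<j}{\rm e}^i$. So $t$ corresponds to a stage with index at least $j$, and $|Y^n|\ge j$. For large $J$, these two bounds imply \eqref{away}.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{main}]
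We first show, without using \eqref{tip}, that for each $\delta>0$ there is $R\in[2,\infty]$ with
\begin{equation}\label{tail}
\av{P_u(R,\infty)}\le M(M-m_*+\delta),
\end{equation}
where $R=\infty$ only if $\inf f>0$. In case (A) this follows from \eqref{far}. In case (C) we take $R=2$ and use Lemma \ref{tight}. If $\inf f>0$, we take $R=\infty$, and the left-hand side vanishes. If the first moment is finite, we use the convex weight $\sqrt{1+|x|^2}$. The drift term is nonpositive after symmetrization, so
$$
\int\sqrt{1+|x|^2}\,u(t)\dd x\le\int\sqrt{1+|x|^2}\,u_0\dd x+NM\eps t .
$$
Hence $\av{P_u(R,\infty)}\le C/R$, and \eqref{tail} is proved.

By \eqref{K} and \eqref{tip}, $\kappa=\inf_{(0,4R)}f>0$. We combine \eqref{split}, \eqref{tail} and \eqref{mid} with $\ell=\lambda\eps$:
$$
\av{M-Q(\lambda\eps,\cdot)}\le M-m_*+\delta+C(\kappa\lambda)^{-1/3}.
$$
Choosing $\delta$ small and then $\lambda$ large, we obtain \eqref{conc}.

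Let $u$ be radial and $N\ge2$. A ball of radius $\rho$ which is not contained in $B_{C(\delta)\rho}$ has more than $M/\delta$ disjoint rotated copies, if $C(\delta)$ is large. Thus
\begin{equation}\label{rad}
\int_{B_{C(\delta)\rho}}u\dd x\ge Q(\rho,t)-\delta .
\end{equation}
Let $u$ be even and $N=1$. An interval of mass larger than $M/2$ contains the origin, so
\begin{equation}\label{even}
M-\int_{B_{2\rho}}u\dd x\le2\big(M-Q(\rho,t)\big).
\end{equation}
In both situations, \eqref{conc0} follows from \eqref{conc} applied with a mass closer to $m_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Both kernels satisfy \eqref{tip} and \eqref{mix}. We apply Theorem \ref{main} in case (C), and then H\"older's inequality on $B_{\lambda\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
By \eqref{init} and monotonicity, $Y^n(q,0)\le(j+3)/\mu_j$ for $q\le q_j$. By Helly's theorem, a subsequence of $Y^n(\cdot,0)$ converges pointwise, and boundedly on compact subsets of $(-1,1)$, to an odd function $y$. This function satisfies \eqref{init}. Let $u_0$ be the image of the Lebesgue measure on $(-1,1)$ under $y$. It is even and has mass $2$. By \eqref{init}, it is a bounded density, and for $0<p<1$
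$$
\frac12\int|x|^pu_0\dd x\le(J+2)^p+\sum_{j\ge J}\mu_j^{1-p}(j+3)^p<\infty .
$$
Since $H=1$, we have $m_*=\frac12\iint K(x-x')u_0(x)u_0(x')\dd x\dd x'\ge q_J^2{\rm e}^{-4s_0}$. This exceeds $1-\delta$ if $J$ is large and $s_0$ is small.

We compare $u$ with $Y^n$ by the usual stability argument for semiconvex potentials, cf.\ \cite{CDFLS}, localized because of the heavy tails. Let $q$ be uniformly distributed on $(-1,1)$, let $\mathsf B$ be an independent Brownian motion, and let
$$
{\rm d}Z=b(Z,t)\dd t+\sqrt{2\eps}\dd\mathsf B,\qquad Z(0)=y(q).
$$
The drift is bounded, and $Z(t)$ has density $u(t)/2$. Fix $T>0$, $\eta\in(0,1)$, and $n$ with $S_n\ge T$. Put
$$
Y=Y^n(q,t),\qquad U=Z-\sqrt{2\eps}\,\mathsf B-Y,\qquad I=\mathbf 1_{\{|q|<1-\eta\}},\qquad h(t)=\E[IU^2].
$$
We mark an independent copy by a tilde, and set $\Xi=K'(Z-\tilde Z)-K'(Y-\tilde Y)$. This quantity is bounded by $2$ and changes sign when the copies are exchanged. By \eqref{lag},
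$$
h'=4\,\E[IU\Xi]\le2\,\E\big[I\tilde I(U-\tilde U)\Xi\big]+8\eta\sqrt h .
$$
The function $K'(x)-x$ is nonincreasing on $\R$. Hence $\zeta\Xi\le\zeta^2$, where
$$
\zeta=(Z-\tilde Z)-(Y-\tilde Y)=U-\tilde U+\sqrt{2\eps}\,(\mathsf B-\tilde{\mathsf B}).
$$
It follows that $h'\le C(h+\eta^2+\eps t+\sqrt{\eps t})$. By \eqref{away}, $|Z|\le\frac12\log(2+t)$ implies $|Z-Y|\ge1$. The inequalities of Gronwall and Chebyshev thus give, for $\eps\le1$,
$$
\sup_{t\le T}\int_{|x|\le\frac12\log(2+t)}u\dd x\le2\eta+C(T)\big(h(0)+\eta^2+\sqrt\eps\big).
$$
Along our subsequence, $h(0)\to0$ as $n\to\infty$. Letting then $\eta\to0$ and $\eps\to0$, we obtain \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osg}]
(i) Fix $m<m_1<m_*$, and take $\rho_0$ from Lemma \ref{half} for the mass $m$. We use \eqref{split}, \eqref{tail} and \eqref{mid} with $\ell=\rho_0$, in which case $\theta$ is arbitrarily small. This gives $\av{M-Q(\rho_0,\cdot)}\le M-m_*$. Hence there is $T$ such that, for each small $\eps$, we have $Q(\rho_0,t_0)\ge m_1$ at some time $t_0\le T$.

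Let $\lambda\ge2$ and $\rho_i=2^{-i}\rho_0$, and let $n$ be the first index with $\rho_n\le\lambda r_\eps$. Since $\rho/g(\rho)\le2\int_{\rho/2}^\rho{\rm d}r/f$,
$$
S\equiv\sum_{i<n}\vartheta(\rho_i)\le C\tau_\eps .
$$
Let $t\ge T+\vartheta(\rho_0)+S$. Divide $[t_0,t-S]$ into at most $Ct$ intervals with lengths between $\vartheta(\rho_0)$ and $2\vartheta(\rho_0)$, and apply Lemma \ref{half} with $\rho=\rho_0$ on each of them. On $[t-S,t]$, apply it with $\rho=\rho_0,\dots,\rho_{n-1}$ in turn. For $i<n$ we have $\rho_ig(\rho_i)/\eps\ge\rho_i/r_\eps\ge2^{n-1-i}\lambda$. So the sum of all the error terms is at most
$$
Ct\,{\rm e}^{-c_1/\eps}+C{\rm e}^{-c_1\lambda}
$$
for some $c_1>0$. This is less than $m_1-m$ if $\lambda$ is large, $\eps$ is small and $t\le{\rm e}^{c_1/(2\eps)}$. Then the mass stays above $m$ at each step, as the lemma requires, and $Q(\lambda r_\eps,t)\ge m$. Since $\tau_\eps$ is bounded below, $T+\vartheta(\rho_0)+S\le C\tau_\eps$. The radial statement follows from \eqref{rad} and \eqref{even}.

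(ii) By \eqref{reg}, $|D^2K(x)|\le g(|x|)/|x|$ for $x\ne0$. Distinguishing the cases $|x|\le2d$ and $|x|>2d$, we find $|\nabla K(x)-\nabla K(y)|\le6g(d)$. Therefore
\begin{equation}\label{mod}
|b(x)-b(y)|\le6Mg(d).
\end{equation}
Write $b=b_1+b_2$, where $b_2$ is a mollification of $b$ at the scale $r_\eps$. By \eqref{mod}, $|b_1|\le C\eps/r_\eps$ and $|\nabla\cdot b_2|\le C\eps/r_\eps^2$. Hence
\begin{align*}
\frac{\rm d}{{\rm d}t}\|u\|_2^2&=-2\eps\|\nabla u\|_2^2+2\int u\,b_1\cdot\nabla u-\int u^2\,\nabla\cdot b_2\\
&\le-\eps\|\nabla u\|_2^2+C\eps r_\eps^{-2}\|u\|_2^2 .
\end{align*}
The Nash inequality $\|u\|_2^{2+4/N}\le CM^{4/N}\|\nabla u\|_2^2$ yields $\|u(t)\|_2^2\le Cr_\eps^{-N}$. The first bound follows by the Cauchy--Schwarz inequality.

For the second bound, put
$$
\Theta(s)=\int_s^\infty\frac{{\rm e}^{-r}}{g(r)}\dd r,\qquad\Phi(x)=\Theta\big(\sqrt{|x|^2+r_\eps^2}\big).
$$
Since $0\le g'\le g/s$, we have $|\Theta'|\le1/g$ and $|\Theta''|\le1/(sg)$. Thus $|\nabla\Phi(x)|\le1/g(|x|)$ and $\eps|\Delta\Phi|\le C$. By \eqref{mod},
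$$
\frac{\rm d}{{\rm d}t}\iint\Phi(x-y)\,uu=\iint\Big(2\eps\Delta\Phi(x-y)+\nabla\Phi(x-y)\cdot\big(b(x)-b(y)\big)\Big)uu\le C .
$$
At $t=0$ the integral is bounded uniformly in $\eps$, because $\Theta(s)\le C(1+\log_+(1/s))$ and $u_0\in L^1\cap L^\infty$. Keeping only the pairs in one ball of radius $\rho$, we get
$$
Q(\rho,t)^2\,\Theta(2\rho+r_\eps)\le C(1+t).
$$
Finally, $\Theta(s)\ge c\int_s^1{\rm d}r/f$ for $s<1$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} A.~L. Bertozzi, J.~A. Carrillo, T. Laurent, \emph{Blow-up in multidimensional aggregation equations with mildly singular interaction kernels}, Nonlinearity 22 (2009), 683--710.

\bibitem{BLR} A.~L. Bertozzi, T. Laurent, J. Rosado, \emph{$L^p$ theory for the multidimensional aggregation equation}, Comm. Pure Appl. Math. 64 (2011), 45--83.

\bibitem{BBKL} P. Biler, A. Boritchev, G. Karch, Ph. Lauren\c cot, \emph{Concentration phenomena in a diffusive aggregation model}, J. Differential Equations 271 (2021); arXiv:2001.06218.

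\bibitem{BBKL2} P. Biler, A. Boritchev, G. Karch, Ph. Lauren\c cot, \emph{Sharp Sobolev estimates for concentration of solutions to an aggregation-diffusion equation}, J. Dynam. Differential Equations 34 (2022); arXiv:2009.12173.

\bibitem{BKL} P. Biler, G. Karch, Ph. Lauren\c cot, \emph{Blowup of solutions to a diffusive aggregation model}, Nonlinearity 22 (2009), 1559--1568.

\bibitem{CDFLS} J.~A. Carrillo, M. Di Francesco, A. Figalli, T. Laurent, D. Slep\v cev, \emph{Global-in-time weak measure solutions and finite-time aggregation for nonlocal interaction equations}, Duke Math. J. 156 (2011), 229--271.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004), 987--1014.

\bibitem{FT} N. Fournier, Y. Tardy, \emph{A simple proof of non-explosion for measure solutions of the Keller--Segel equation}, Kinet. Relat. Models 16 (2023).

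\bibitem{KKL} G. Karch, K. Krawczyk, A. Lanar, \emph{Concentration of mass of solutions to aggregation-diffusion equations}, arXiv:2607.03060 (2026).

\bibitem{KS} G. Karch, K. Suzuki, \emph{Blow-up versus global existence of solutions to aggregation equations}, Appl. Math. (Warsaw) 38 (2011), 243--258.

\end{thebibliography}

\end{document}
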